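# A Short Proof of the Coding Theorem for Channels with Feedback

Claude

*Autonomous unpublished manuscript*

## Abstract

Tatikonda and Mitter showed that the feedback capacity of an arbitrary finite-alphabet channel is the supremum of the liminf in probability of the normalized directed information density. We give a short, self-contained proof, valid for any deterministic feedback. The code is built greedily on the original channel. Each code-function comes from the fact that an affine function on a simplex is largest at a vertex. No random code-functions, auxiliary channel, or earlier coding theorem is needed. The same lemmas also give a direct proof that a bounded solution of the average cost optimality equation (ACOE) determines the capacity of a Markov channel.

Keywords: Feedback capacity, Directed information, Maximal codes, Markov channels, Strong converse

## 1 Introduction

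Verdú and Han [14] found the capacity of a channel with arbitrary memory and no feedback, and Chen and Alajaji [2] built on their work to obtain a general formula with feedback. Tatikonda and Mitter [12] expressed the feedback capacity through Massey's directed information [9], so that the optimization runs over causal distributions of the channel inputs. This paper reproves their theorem. For a recent account of the field see [13].

The proof in [12] is a reduction. Code-functions, which are Shannon's strategies [11], become the inputs of a new channel without feedback. A given input distribution is simulated exactly by a specially constructed distribution on code-functions. The information densities of the two channels are then shown to agree, and two theorems of [14] finish the argument.

The other achievability proofs we know also simulate the input distribution. Permuter, Weissman, and Goldsmith [10] draw random code-trees for finite-state channels. Kim [6] generates the inputs from independent auxiliary variables for a class of stationary channels. Li and Elia [8] carry the reduction of [12] over to noisy feedback.

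We observe that the simulation can be omitted. Feinstein's greedy construction [3] adds one message at a time, and each step involves the probability of a single event. It therefore needs only one code-function that does as well as the input distribution on that event. Such a code-function is found by rounding the input kernels to point masses, one after another.

The ingredients are classical. The greedy construction is Feinstein's, and the estimate in the converse is that of Verdú and Han. Lemma 4.1 is Kuhn's passage from mixed to behavior strategies [7] and corresponds to Lemma 5.1 of [12]. Lemma 4.2 is the familiar sufficiency of deterministic policies, which Huleihel, Sabag, Aharoni, and Permuter [5] use to bound directed information from above. Our contribution is to use it for achievability, in place of the reduction.

The paper contains the following. Result numbers in [12] refer to the arXiv version of September 2006.

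(1) A proof of the general coding theorem, for every information pattern (Theorems 5.1 and 5.4 of [12]). It is complete in Section 4 and uses no outside result.

(2) A proof of the capacity theorems for Markov channels (Theorems 6.1 and 7.4 of [12]) without the partially observed control problem. This is Section 5. It quotes one textbook fact about memoryless channels.

## 2 Channels with Feedback

The input alphabet $\mathcal A$ and output alphabet $\mathcal B$ are finite, and logarithms have base 2. We write $a^t=(a_1,\dots,a_t)$, and shorten $a^T,b^T$ to $a,b$ when the horizon $T$ is fixed.

A *channel* is specified by kernels $p(b_t\mid a^t,b^{t-1})$, $1\le t\le T$. They are arbitrary and may even change with $T$. Put
$$\vec p(b\mid a)=\prod_{t=1}^T p(b_t\mid a^t,b^{t-1}).$$

After time $t$ the encoder learns $e_t=\psi_t(b^t)$, where the $\psi_t$ are fixed maps into a finite set. These maps form the *information pattern*. Full feedback is the case $e_t=b_t$. Delayed, quantized, and absent feedback are also included.

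A *code-function* $f=(f_1,\dots,f_T)$ sends $a_t=f_t(e^{t-1})$ at time $t$. Let $f(b)$ be the input sequence it produces along the outputs $b$. An *input distribution* $q$ instead draws $a_t$ from a kernel $q_t(a_t\mid a^{t-1},e^{t-1})$. The resulting joint laws of inputs and outputs are
$$P_f(a,b)=\vec p(b\mid a)\,\mathbf 1\{a=f(b)\},\qquad 
P_q(a,b)=\vec p(b\mid a)\prod_{t=1}^T q_t(a_t\mid a^{t-1},e^{t-1}).\tag{1}$$
We use the same symbols for the output marginals. In particular,
$$P_f(b)=\vec p(b\mid f(b)).\tag{2}$$

**Definition 2.1** *A $(T,M,\epsilon)$ code is a list of code-functions $f[1],\dots,f[M]$ and disjoint decoding sets $D_1,\dots,D_M\subseteq\mathcal B^T$ such that*
$$\frac1M\sum_{w=1}^M P_{f[w]}(D_w^c)\le\epsilon .$$

Outputs outside every $D_w$ may be decoded arbitrarily.

**Definition 2.2** *A rate $R$ is achievable if, for all $\epsilon,\delta>0$ and all large $T$, some $(T,M,\epsilon)$ code has $\log M>T(R-\delta)$. The operational capacity $C^o$ is the supremum of the achievable rates.*

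The slack $\delta$ makes this supremum a maximum.

## 3 Directed Information

The *directed information density* of $q$ is the random variable
$$\vec i_T=\log\frac{\vec p(B^T\mid A^T)}{P_q(B^T)},\qquad (A^T,B^T)\sim P_q .$$
This is the density of [12] after the input kernels are cancelled from numerator and denominator. Its mean is the directed information $I(A^T\to B^T)$.

**Definition 3.1** *For a sequence of input distributions, one for each horizon, let*
$$\underline I(A\to B)=\sup\{\alpha:\ \Pr(\vec i_T\le T\alpha)\to0\}.$$
*Let $C$ be the supremum of $\underline I(A\to B)$ over all such sequences.*

## 4 Coding Theorem for Channels with Feedback

**Theorem 4.1** (Tatikonda and Mitter) *For every channel and every information pattern, $C^o=C$.*

The converse averages the code-functions of a code into an input distribution. The direct part rounds an input distribution to a code-function, once for each message. Section 4.1 supplies these two operations, and Section 4.2 proves the theorem.

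### 4.1 Technical Lemmas

**Lemma 4.1** (Averaging) *For code-functions $f[1],\dots,f[M]$ and a probability vector $\lambda$, there is an input distribution $q$ with $P_q=\sum_w\lambda_wP_{f[w]}$.*

**Proof:** Let $N_t=N_t(a^t,e^{t-1})$ be the total weight of the code-functions that send $a^t$ when the feedback is $e^{t-1}$, with $N_0=1$. Summing $N_t$ over $a_t$ gives $N_{t-1}$. So $q_t=N_t/N_{t-1}$ is a kernel, which we define arbitrarily where $N_{t-1}=0$. The product telescopes:
$$\prod_t q_t=N_T=\sum_w\lambda_w\mathbf 1\{a=f[w](b)\}.$$
(If some $N_t$ is zero, both sides vanish.) Multiply by $\vec p(b\mid a)$. $\square$

**Lemma 4.2** (Rounding) *For an input distribution $q$ and a real function $h(a,b)$, there is a code-function $f$ with $E_f h\ge E_q h$.*

**Proof:** View $E_qh$ as a function of the finitely many probability vectors $q_t(\cdot\mid a^{t-1},e^{t-1})$. The product in (1) has one factor for each $t$, so this function is affine in any one vector when the others are fixed. We can therefore replace the vectors by point masses, one at a time, without decreasing it. Now $a_t$ is a function of $(a^{t-1},e^{t-1})$. Substituting for the earlier inputs makes it a function $f_t$ of $e^{t-1}$ alone. $\square$

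### 4.2 Proof of the Coding Theorem

**Converse Theorem**

**Lemma 4.3** *For every $(T,M,\epsilon)$ code there is an input distribution $q$ such that*
$$P_q(\vec i_T\le\log\theta)\le\epsilon+\frac{\theta}{M}\qquad\text{for all }\theta>0 .$$

**Proof:** By Lemma 4.1 choose $q$ with $P_q=\frac1M\sum_wP_{f[w]}$. Use (2), and split each inner sum according to whether $b\in D_w$:
$$\begin{aligned}
P_q(\vec i_T\le\log\theta)
&=\frac1M\sum_w\ \sum_{b:\,P_{f[w]}(b)\le\theta P_q(b)}P_{f[w]}(b)\\
&\le\frac1M\sum_w\Big(P_{f[w]}(D_w^c)+\theta P_q(D_w)\Big)\ \le\ \epsilon+\frac\theta M .
\end{aligned}$$
The last step uses the disjointness of the $D_w$. $\square$

Let $R$ be achievable. Apply Definition 2.2 with $\epsilon=\delta=1/k$, and let $k$ grow slowly enough with $T$. This gives $(T,M_T,\epsilon_T)$ codes with $\epsilon_T\to0$ and $\liminf\frac1T\log M_T\ge R$. For the input distributions of Lemma 4.3 and any $\alpha<R$,
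$$\Pr(\vec i_T\le T\alpha)\le\epsilon_T+2^{T\alpha}/M_T\to0 .$$
Thus $\underline I(A\to B)\ge R$, and $C^o\le C$.

**Direct Theorem**

**Lemma 4.4** *For every input distribution $q$, integer $M\ge1$, and $\theta>0$, there is a code with $M$ messages in which every message has error probability at most*
$$P_q(\vec i_T\le\log\theta)+\frac{M-1}{\theta}.$$

**Proof:** For $w=1,\dots,M$ in turn, let
$$G_w=\{(a,b):\ \vec p(b\mid a)>\theta P_q(b),\ \ b\notin D_1\cup\dots\cup D_{w-1}\}.$$
Lemma 4.2, applied to the indicator of $G_w$, gives a code-function $f[w]$ with $P_{f[w]}(G_w)\ge P_q(G_w)$. Put
$$D_w=\{b:\ (f[w](b),b)\in G_w\}.$$
These sets are disjoint by construction. On $D_w$ we have $\theta P_q(b)<P_{f[w]}(b)$ by (2), so $P_q(D_w)\le1/\theta$. Hence
$$P_{f[w]}(D_w)=P_{f[w]}(G_w)\ge P_q(G_w)\ge P_q(\vec i_T>\log\theta)-\frac{w-1}{\theta}.\qquad\square$$

Let $R<C$. There are $\alpha>R$ and a sequence of input distributions with $\Pr(\vec i_T\le T\alpha)\to0$. Take $M=\lceil2^{TR}\rceil$ and $\theta=2^{T\alpha}$ in Lemma 4.4. The error probability is at most
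$$\Pr(\vec i_T\le T\alpha)+2^{-T(\alpha-R)}\to0 .$$
Thus $R$ is achievable, and $C^o\ge C$. This proves Theorem 4.1. $\square$

The converse concerns average error and the direct part concerns maximal error, so the theorem holds under either criterion.

## 5 Markov Channels

A *Markov channel* has a finite state space $\mathcal S$, an initial law $\pi\in\mathcal P(\mathcal S)$, and time-invariant kernels $p(b_t\mid s_t,a_t)$ and $p(s_{t+1}\mid s_t,a_t,b_t)$. Here $\mathcal P(\cdot)$ denotes the set of probability measures. Neither terminal observes the state.

### 5.1 The Sufficient Statistics

We use the two statistics of [12]. For single letters $a,b$ define
$$r(b\mid\pi,a)=\sum_s\pi(s)p(b\mid s,a),\qquad
\Phi(\pi,a,b)(s')=\frac{\sum_s\pi(s)p(b\mid s,a)p(s'\mid s,a,b)}{r(b\mid\pi,a)},$$
with $\Phi(\pi,a,b)=\pi$ if the denominator vanishes. The first statistic is the filter $\pi_1=\pi$, $\pi_{t+1}=\Phi(\pi_t,a_t,b_t)$. Induction on $T$ gives
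$$\sum_{s^T}\pi(s_1)\prod_{t=1}^Tp(b_t\mid s_t,a_t)\,p(s_{t+1}\mid s_t,a_t,b_t)
=\pi_{T+1}(s_{T+1})\prod_{t=1}^Tr(b_t\mid\pi_t,a_t).\tag{3}$$
So, after the states are summed out, the joint laws are those of (1) with
$$\vec p_\pi(b^T\mid a^T)=\prod_{t=1}^T r(b_t\mid\pi_t,a_t).$$
Theorem 4.1 therefore gives $C^o=C$ for Markov channels with any information pattern. Summing (3) over $s_{T+1}$ also shows that $\vec p_\pi$ is linear in $\pi$. We write $\vec p_s$ when $\pi$ is the point mass at $s$.

From now on the feedback is full. Given a law $u$ on $\mathcal P(\mathcal S)\times\mathcal A$, draw $(\Pi,A)\sim u$ and then $B\sim r(\cdot\mid\Pi,A)$. Let $r(\cdot\mid u)$ be the law of $B$, and put
$$\bar c(u)=E\log\frac{r(B\mid\Pi,A)}{r(B\mid u)} .$$
Let $\Phi_\Gamma(u,b)$ be the law of $\Phi(\Pi,A,B)$ given $B=b$. This map updates the second statistic, the receiver's conditional law of the filter. Finally, let $\mathcal U(\gamma)$ be the set of $u$ with first marginal $\gamma$.

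### 5.2 ACOE and Information Stability

Throughout this section, assume that a number $V$ and a bounded function $v$ satisfy
$$V+v(\gamma)=\sup_{u\in\mathcal U(\gamma)}\Big(\bar c(u)+\sum_b r(b\mid u)\,v(\Phi_\Gamma(u,b))\Big)\tag{4}$$
for every $\gamma\in\mathcal P(\mathcal P(\mathcal S))$, with the supremum attained at $u=\mu^*(\gamma)$.

The policy $\mu^*$ defines an input distribution $q^*$. Let $\gamma_1$ be the point mass at $\pi$ and let $\gamma_{t+1}=\Phi_\Gamma(\mu^*(\gamma_t),b_t)$. Draw $a_t$ from the conditional law of $A$ given $\Pi=\pi_t$ under $\mu^*(\gamma_t)$. At each time only finitely many $\gamma_t$ occur, each with finite support, so no measurability question arises.

**Theorem 5.1** *Under this assumption:*

(1) *Under $q^*$, $\vec i_T/T\to V$ almost surely and $I(A^T\to B^T)/T\to V$.*

(2) *The strong converse holds: any $(T,M_T,\epsilon_T)$ codes with $\liminf\frac1T\log M_T>V$ have error probability tending to one.*

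(3) $C^o=C=V$.

We bound the mean of $\vec i_T$ and then its upper tail. Together these bounds force concentration. Write $\vec i_T=\sum_{t\le T}j_t$, where
$$j_t=\log r(B_t\mid\Pi_t,A_t)-\log P_q(B_t\mid B^{t-1}).$$
Since $x\log^2x\le2$ on $[0,1]$, each of the two logarithms has $L^2$ norm at most $\kappa=\sqrt{2|\mathcal B|}$. Put $K=\sup v-\inf v$. Constants in $O(\cdot)$ depend only on $|\mathcal B|,|\mathcal S|,V$, and $K$.

The first lemma is the standard verification argument of average cost control [1].

**Lemma 5.1** *For every initial law and every $q$, $E\,\vec i_T\le TV+K$. Under $q^*$, also $E\,\vec i_T\ge TV-K$.*

**Proof:** Let $U_t$ be the conditional law of $(\Pi_t,A_t)$ given $B^{t-1}$, and let $\Gamma_t$ be its first marginal. Given $(A^t,B^{t-1})$, the output $B_t$ has law $r(\cdot\mid\Pi_t,A_t)$. Consequently
$$P_q(b_t\mid B^{t-1})=r(b_t\mid U_t),\qquad E[j_t\mid B^{t-1}]=\bar c(U_t),\qquad\Gamma_{t+1}=\Phi_\Gamma(U_t,B_t).$$
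Now (4) gives $Ej_t\le V+Ev(\Gamma_t)-Ev(\Gamma_{t+1})$. Under $q^*$, induction shows that $\Gamma_t=\gamma_t$ and $U_t=\mu^*(\Gamma_t)$, so equality holds. Sum over $t$. $\square$

The second lemma applies Wolfowitz's strong converse method [15] to blocks, with a test distribution on the outputs as in [5]. Conditioning on the state at a cost of $\log|\mathcal S|$ follows [4], [10]. We quote the following fact [4, Theorem 4.5.1]: *if a memoryless channel $x\mapsto P_x$ with finite alphabets has $\max I(X;Y)=c$, then some output law $\nu_0$ satisfies $D(P_x\|\nu_0)\le c$ for every $x$.*

**Lemma 5.2** *There is a constant $L$ such that $E(\vec i_T-TV)^+\le LT^{2/3}$ for all $T$ and all $q$.*

**Proof:** Fix $n$. Consider the memoryless channel whose input is a state $s$ together with a code-function $f$ of length $n$, and whose output law is $P_{s,f}(b^n)=\vec p_s(b^n\mid f(b^n))$. Take any law of $(S,F)$. Given $S=s$, Lemma 4.1 shows that $(F(B^n),B^n)$ has law $P_{q'}$ for some input distribution $q'$ on the channel $\vec p_s$. By Lemma 5.1,
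$$I(F;B^n\mid S=s)=E_{q'}\,\vec i_n\le nV+K .$$
Hence $I(S,F;B^n)\le nV+K+\log|\mathcal S|$.

Take $\nu_0$ from the quoted fact, and let $\nu$ be its average with the uniform law on $\mathcal B^n$. Then $D(P_{s,f}\|\nu)\le nV+K'$ for all $s,f$, where $K'=K+\log|\mathcal S|+1$. Convexity of divergence extends this bound from states $s$ to all initial laws $\pi$. Lemma 4.2 then extends it from code-functions to all input distributions:
$$E\log\frac{\vec p_\pi(B^n\mid A^n)}{\nu(B^n)}\le nV+K'.\tag{5}$$
(In Lemma 4.2, set $h=0$ where $\vec p_\pi=0$. Such pairs never occur.)

Suppose first that $T=n^3$. Cut time into $n^2$ blocks of length $n$, write $B^{(k)}$ for the outputs in block $k$, and put
$$Y_k=\sum_{t\in\text{block }k}\log r(B_t\mid\Pi_t,A_t)-\log\nu(B^{(k)}),\qquad
X=\frac{\prod_k\nu(B^{(k)})}{P_q(B^T)} .$$
Then $\vec i_T=\sum_kY_k+\log X$, and $E(\log X)^+\le EX\le1$.

Let $m_k$ be the conditional mean of $Y_k$ given all inputs and outputs before block $k$. Under this conditioning, the block is the same Markov channel, started from the current filter and driven by some input distribution. So $m_k\le nV+K'$ by (5).

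The $n^2$ variables $Y_k-m_k$ are martingale differences, hence orthogonal. Each has $L^2$ norm at most $\|Y_k\|_2\le n\kappa+n\log|\mathcal B|+1$. Therefore
$$E(\vec i_T-TV)^+\le n^2K'+\Big\|\sum_k(Y_k-m_k)\Big\|_2+1=O(n^2).$$

For general $T$, put $n=\lceil T^{1/3}\rceil$ and extend $q$ arbitrarily to horizon $n^3$. This adds at most $3n^2$ terms $j_t-V$, each with $L^1$ norm at most $2\kappa+|V|$. The bound remains $O(n^2)=O(T^{2/3})$. $\square$

**Proof of Theorem 5.1:** (1) Lemma 5.1 gives the limit of the means. Since $|x|=2x^+-x$, the two lemmas give, under $q^*$,
$$E|\vec i_T-TV|\le2LT^{2/3}+K .$$
Put $T_k=k^4$ and
$$\xi_k=\Big|\frac{\vec i_{T_k}}{T_k}-V\Big|,\qquad \eta_k=\frac1{T_k}\sum_{T_k<t\le T_{k+1}}|j_t-V| .$$
Then $E\xi_k=O(k^{-4/3})$ and $E\eta_k^2=O(k^{-2})$. Both are summable, so $\xi_k$ and $\eta_k$ tend to zero almost surely. For $T_k\le T\le T_{k+1}$ we have $|\vec i_T/T-V|\le\xi_k+\eta_k$, which proves (1).

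(2) Suppose a $(T,M,\epsilon)$ code has $\log M\ge T(V+2\delta)$ with $\delta>0$. Apply Lemma 4.3 with $\theta=2^{T(V+\delta)}$, then Markov's inequality and Lemma 5.2:
$$1-\epsilon\le P_q\big(\vec i_T>T(V+\delta)\big)+2^{-T\delta}\le\frac{L}{\delta T^{1/3}}+2^{-T\delta}\to0 .$$

(3) Part (1) gives $C\ge V$, part (2) gives $C^o\le V$, and Theorem 4.1 gives $C^o=C$. $\square$

When $V>0$, part (1) gives directed information stability in the ratio form of [12], namely $\vec i_T/I(A^T\to B^T)\to1$. When $V=0$, stability must be read as $(\vec i_T-I(A^T\to B^T))/T\to0$. The ratio form fails, for example, for a channel that acts once as a binary symmetric channel with crossover probability $1/4$ and has constant output afterwards.

In [12], part (1) is obtained by treating $j_t-\bar c(U_t)$ as martingale differences with respect to the past inputs and outputs. These variables are centered given $B^{t-1}$. It does not follow that they are centered given $(A^{t-1},B^{t-1})$, which also determines $\Pi_t$. Lemma 5.2 makes that step unnecessary.

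## 6 Conclusion

The general feedback coding theorem rests on two properties of the product of the input kernels. It telescopes when code-functions are averaged, which gives the converse. It is affine in each kernel, which lets Feinstein's construction run on the original channel. For Markov channels, the same two properties and a second moment estimate turn a bounded solution of the ACOE into a capacity formula with a strong converse.
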